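\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumerate}
\usepackage{thmtools, thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\hat}{\widehat}

\title[A short proof of the Furstenberg--S\'ark\"ozy theorem over finite fields]{A short proof of the sharp Furstenberg--S\'ark\"ozy theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

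\begin{abstract}
Ackelsberg and Bergelson determined the polynomials $P(x) \in \F_p[x]$ for which the Furstenberg--S\'ark\"ozy theorem holds over finite fields of characteristic $p$. For these polynomials, they showed that a subset of $\F_q$ with no nonzero difference of the form $P(x)$ has size $O(\sqrt q)$. We give a short, self-contained proof of their theorem. The classification follows from one identity for the trace. The square root saving follows from a dimension count for polynomials in one variable, so that the Weil bound is proved along the way rather than quoted.

The same computation gives their asymmetric theorem. We also replace the ultraproduct argument in their partition regularity theorem by a greedy selection of color classes, which provides the effective bounds they asked for.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Ackelsberg and Bergelson \cite{ab} on polynomial differences in finite fields. Their theorem identifies the polynomials whose values occur as differences in every dense set, and gives the optimal exponent for sets that avoid these differences. It makes no assumption on the degree relative to the characteristic. We do the following.

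\begin{itemize}
\item We prove the theorem in full, with a constant depending only on the degree, using only basic algebra and the orthogonality of characters.
\item We deduce the version for two sets from the same formula.
\item We give a finitary proof, with explicit constants, that the associated equations $P(x)-P(y)=Q(z)$ are partition regular.
\end{itemize}

\subsection{Notation}

Throughout, $p$ is a prime, $q=p^k$, and $\Phi(x)=x^p$ is the Frobenius map. For $x\in\F_q$, put
\[
\Tr(x)=x+x^p+\dots+x^{q/p}\in\F_p, \qquad e(x)=e_q(x)=\exp\big(2\pi i\Tr(x)/p\big).
\]
The trace is $\F_p$-linear and surjective, and $\Tr\circ\,\Phi=\Tr$. Given a polynomial $P$ and sets $A,B\subseteq\F_q$, we write
\[
N_P(A,B)=\big|\{(a,b,x)\in A\times B\times\F_q : b-a=P(x)\}\big|.
\]
We call $A$ \emph{$P$-free} if no difference of two distinct elements of $A$ lies in $P(\F_q)$.

\subsection{Sets without polynomial differences}

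Furstenberg \cite{furstenberg} and S\'ark\"ozy \cite{sarkozy} proved that every set of integers of positive density has two elements differing by a nonzero square. Over finite fields, Bergelson, Leibman, and McCutcheon \cite{blm} showed that $P$-free sets have size $o(q)$ when $P(0)=0$. If $d=\deg P<p$, the Weil bound \cite{weil} improves this to $O_d(\sqrt q)$. Without that restriction, Li and Sauermann \cite{ls}, extending work of Green \cite{green}, obtained $O_{p,d}(q^{1-\gamma})$ for some $\gamma=\gamma(p,d)>0$. The bound $O_d(\sqrt q)$ in all characteristics is due to Ackelsberg and Bergelson \cite[Theorem 1.3]{ab}, who also observed that the exponent cannot be lowered in general. It is a special case of their main theorem, which allows a constant term.

\subsection{The main theorem}

Let $P(x)=\sum_{n=0}^d a_nx^n\in\F_p[x]$ have degree $d\ge1$. Grouping the exponents according to their part prime to $p$ gives
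\begin{equation}\label{eq: decomposition}
P(x)=a_0+\sum_{r} g_r(\Phi)(x^r), \qquad\text{where}\quad g_r(T)=\sum_{j\ge0}a_{rp^j}T^j\in\F_p[T].
\end{equation}
Here and below, $r$ runs over the integers $1\le r\le d$ not divisible by $p$.

\begin{definition}
Let $g$ be the monic greatest common divisor of the polynomials $g_r$. The \emph{additive core} of $P$ is the additive polynomial $\eta(x)=g(\Phi)(x)$.
\end{definition}

Up to a nonzero scalar, this is the additive core of \cite{ab}: under Ore's correspondence $x^{p^j}\leftrightarrow T^j$ \cite{ore}, the procedure defining it in \cite[Section 2]{ab} is Euclid's algorithm in $\F_p[T]$. Since $\eta(1)=g(1)$, and $T-1$ divides $g$ exactly when it divides every $g_r$, we have
\begin{equation}\label{eq: core at one}
\eta(1)\ne0 \iff g_r(1)\ne0 \text{ for some } r.
\end{equation}
The main theorem uses the core only through \eqref{eq: core at one}.

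\begin{restatable}[cf. {\cite[Theorem 1.12]{ab}}]{theorem}{Main}\label{thm: main}
For $P(x)\in\F_p[x]$ of degree $d\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item for each $\delta>0$ and all sufficiently large $k$, no $P$-free set $A\subseteq\F_q$ has $|A|\ge\delta q$;
\item for every $k$, every $P$-free set $A\subseteq\F_q$ satisfies $|A|\le(d-1)\sqrt q+d$;
\item $a_0=0$ or $\eta(1)\ne0$.
\end{enumerate}
\end{restatable}

As in \cite{ab}, such a polynomial is called \emph{FF$_p$-intersective}.

The proof in \cite{ab} quotes the Weil bound, identifies the subgroup generated by the values of $P-a_0$, and compares averages along $P$ with averages over that subgroup. It then decides when the subgroup contains $a_0$ by a pigeonhole argument on common factors with $x^{p^k}-x$ for prime $k$. Our proof needs neither the subgroup nor the pigeonhole argument. Sufficiency of (iii) comes from taking the trace of one equation, and necessity comes from the single example $A=\ker\Tr$. For a reader who grants the Weil bound, as \cite{ab} does, the proof is Section \ref{sec: main} alone.

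In Section \ref{sec: sums} we remove that dependence too. The square root saving comes from Lemma \ref{lem: fibers}, which compares the degrees of two explicit lists of polynomials. It involves no curves, derivatives, or multiplicities of zeros. This lemma already suffices in the low characteristic range $p\le d$. A short generating function argument then makes the constant independent of $p$.

\begin{remark}
Several ideas here are classical. Lemma \ref{lem: fibers} is an instance of Stepanov's method \cite{stepanov}. Splitting the trace into two halves comes from Schmidt's treatment \cite[Chapter II]{schmidt}, and using a power of Frobenius in place of derivatives comes from Bombieri \cite{bombieri}. We merely combine the two in one variable. For recent elementary treatments of the Weil bound, see \cite{kopparty, wz}. The generating function argument is the standard one (see \cite{weil, schmidt}). Lowering exponents by Frobenius goes back at least to \cite{cu} and is also the basic step in \cite{ab}. The final inequality is the usual Delsarte--Hoffman eigenvalue bound.
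\end{remark}

\subsection{The asymmetric theorem}

When the two elements are drawn from different sets, the relevant condition involves all of $g$, and not just its value at $1$.

\begin{restatable}[cf. {\cite[Theorem 1.17]{ab}}]{theorem}{Asymmetric}\label{thm: asymmetric}
For $P(x)\in\F_p[x]$ of degree $d\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $g=T^s$ for some $s\ge0$;
\item for each $\delta>0$ and all sufficiently large $k$, if $|A||B|\ge\delta q^2$, then $N_P(A,B)>0$;
\item for each $\delta>0$ and all sufficiently large $k$, if $|A||B|\ge\delta q^2$, then $A+B+P(\F_q)=\F_q$;
\item for every $k$ and all $A,B\subseteq\F_q$, one has $\big|N_P(A,B)-|A||B|\big|\le(d-1)\sqrt{q|A||B|}$.
\end{enumerate}
\end{restatable}

In \cite{ab}, condition (i) is phrased in terms of equidistribution over $\F_p[t]$. We recover that formulation in Proposition \ref{prop: equidistribution}. That proposition relies, as does \cite{ab}, on a theorem of Bergelson and Leibman, and nothing else in this paper depends on it.

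\subsection{Monochromatic solutions}

Partition regularity of Fermat-type equations over prime fields was studied in \cite{cgs, lindqvist}. In arbitrary characteristic, \cite[Theorem 1.19]{ab} treats the equation $P(x)-P(y)=Q(z)$ by means of Loeb measures on ultraproducts. The end of that paper asks for a finitary proof with effective bounds. The next theorem provides one.

\begin{restatable}{theorem}{Partition}\label{thm: partition}
Let $P,Q\in\F_p[x]$ be nonconstant polynomials of degree at most $d$, with $Q$ FF$_p$-intersective. Let $\ell\in\N$ and $\alpha=(2\ell d)^{1-2^\ell}$. If $q\ge(4d/\alpha)^2$, then every $\ell$-coloring of $\F_q$ has at least $\alpha^2q^2/4$ monochromatic solutions of $P(x)-P(y)=Q(z)$.
\end{restatable}

The constants do not involve $p$. Taking $Q=P$ with $P(0)=0$ therefore also makes the polynomial Schur theorem \cite[Corollary 1.20]{ab} effective.

\subsection{Outline of the paper}

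Section \ref{sec: sums} proves the exponential sum estimate, and Section \ref{sec: main} completes the proof of Theorem \ref{thm: main}. The two supplementary results, Theorems \ref{thm: asymmetric} and \ref{thm: partition}, are proved in Sections \ref{sec: asymmetric} and \ref{sec: partition}.

\section{Exponential sums by counting dimensions}\label{sec: sums}

In this section, $f(x)\in\F_q[x]$ has degree $m\ge1$ with $p\nmid m$. We first show that $\Tr f$ takes no value much more often than average.

\begin{lemma}\label{lem: fibers}
Let $u=p^{\lceil k/2\rceil}$. For each $c\in\F_p$, the set $X_c=\{x\in\F_q:\Tr f(x)=c\}$ has at most $q/p+2mu$ elements.
\end{lemma}

\begin{proof}
If $k=1$, then $u=q$ and the claim is trivial. Otherwise let $v=q/u$, so that $p\le v\le u$. The polynomials
\[
U=f+f^p+\dots+f^{u/p}, \qquad V=f+f^p+\dots+f^{v/p}
\]
have degrees $mu/p$ and $mv/p$, and $\Tr f(x)=V(x)+U(x)^v$ for $x\in\F_q$. Consider the two lists
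\[
M_{abj}=x^{a+ub}\,U^j, \qquad R_{abj}=x^{va+b}\,(c-V)^j
\qquad \Big(0\le a<\frac up,\quad 0\le b<\frac vp+m,\quad 0\le j<p\Big),
\]
each of length $q/p+mu$. On $X_c$ we have $x^{uv}=x$ and $U^v=c-V$. Hence $M_{abj}^{\,v}=R_{abj}$ on $X_c$.

\emph{The $M_{abj}$ are linearly independent.} Indeed,
\[
\deg M_{abj}=a+\frac up(pb+mj).
\]
This number determines $a$ and $pb+mj$, and hence $j$ and $b$, because $p\nmid m$. So the degrees are distinct. They are all less than $q/p+2mu$, since $a+ub<q/p+mu$ and $\deg U^j<mu$.

\emph{The $R_{abj}$ are linearly dependent.} Indeed,
\[
\deg R_{abj}\le v\Big(\frac up-1\Big)+\Big(\frac vp+m-1\Big)+(p-1)\frac{mv}{p}
=\frac qp+mv-1-\Big(v-\frac vp\Big)-m\Big(\frac vp-1\Big).
\]
This is at most $q/p+mu-2$, so the list lies in a space of dimension less than its length.

Every element of $\F_q$ is a $v$th power, so we can write a nontrivial relation as $\sum\beta_{abj}^{\,v}R_{abj}=0$ with $\beta_{abj}\in\F_q$. Then $G=\sum\beta_{abj}M_{abj}$ is a nonzero polynomial of degree less than $q/p+2mu$. On $X_c$ we have $G^v=\sum\beta_{abj}^{\,v}R_{abj}=0$, so $|X_c|\le\deg G$.
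\end{proof}

The $p$th roots of unity sum to zero, and the sets $X_c$ partition $\F_q$. The lemma therefore gives
\begin{equation}\label{eq: crude}
\Big|\sum_{x\in\F_q}e(f(x))\Big|
=\Big|\sum_{c\in\F_p}\Big(\frac qp+2mu-|X_c|\Big)\exp(2\pi ic/p)\Big|
\le\sum_{c\in\F_p}\Big(\frac qp+2mu-|X_c|\Big)
=2mpu\le2mp^{3/2}\sqrt q.
\end{equation}
Applying this estimate over all extensions of $\F_q$ improves the constant.

\begin{theorem}[Weil]\label{thm: Weil}
We have $\big|\sum_{x\in\F_q}e(f(x))\big|\le(m-1)\sqrt q$.
\end{theorem}

\begin{proof}
For a monic $h=x^n+h_1x^{n-1}+\dots+h_n\in\F_q[x]$ with roots $\theta_1,\dots,\theta_n$, listed with multiplicity, put $\lambda(h)=e\big(\sum_i f(\theta_i)\big)$. The inner sum is symmetric in the roots, so it lies in $\F_q$, and $\lambda$ is completely multiplicative.

Suppose $n\ge m$, and let $f_m$ be the leading coefficient of $f$. By Newton's identities, $\sum_i f(\theta_i)$ equals $-mf_mh_m$ plus a function of $h_1,\dots,h_{m-1}$. Since $mf_m\ne0$, summing over $h_m$ shows that $\sum_{\deg h=n}\lambda(h)=0$. Together with unique factorization, this gives
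\[
\prod_{h\text{ monic irreducible}}\big(1-\lambda(h)z^{\deg h}\big)^{-1}
=\sum_{h\text{ monic}}\lambda(h)z^{\deg h}=\prod_{i=1}^{m-1}(1-\omega_iz)
\]
for some $\omega_i\in\C$, possibly zero. Taking logarithmic derivatives and multiplying by $z$, we obtain
\begin{equation}\label{eq: log derivative}
\sum_{n\ge1}S_nz^n=-\sum_{i=1}^{m-1}\frac{\omega_iz}{1-\omega_iz},
\qquad\text{where}\quad
S_n=\sum_{\substack{h\text{ monic irreducible}\\ \deg h\,\mid\, n}}(\deg h)\,\lambda(h)^{n/\deg h}.
\end{equation}
The roots of the polynomials $h$ in the last sum partition $\F_{q^n}$. By transitivity of the trace, each root $\theta$ of $h$ satisfies $e_{q^n}(f(\theta))=\lambda(h)^{n/\deg h}$. Thus $S_n=\sum_{\theta\in\F_{q^n}}e_{q^n}(f(\theta))$, and \eqref{eq: crude} gives $|S_n|\le2mp^{3/2}q^{n/2}$.

The series in \eqref{eq: log derivative} therefore converges for $|z|<q^{-1/2}$. Its sum has a pole at $1/\omega_i$ whenever $\omega_i\ne0$, so $|\omega_i|\le\sqrt q$ for all $i$. Finally, $S_1=-\sum_i\omega_i$.
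\end{proof}

\section{The Furstenberg--S\'ark\"ozy theorem in characteristic $p$}\label{sec: main}

We return to a polynomial $P(x)\in\F_p[x]$ of arbitrary degree $d\ge1$. For $\xi\in\F_q$, put
\[
S(\xi)=\sum_{x\in\F_q}e(\xi P(x)), \qquad c_r(\xi)=g_r(\Phi^{-1})(\xi).
\]
Since $\Tr(\xi\,\Phi^j(y))=\Tr(\Phi^{-j}(\xi)\,y)$, the decomposition \eqref{eq: decomposition} gives
\[
e(\xi P(x))=e(a_0\xi)\,e\Big(\sum_r c_r(\xi)x^r\Big).
\]
The polynomial $\sum_r c_r(\xi)x^r$ is either zero or of degree at most $d$ and prime to $p$. By Theorem \ref{thm: Weil},
\begin{equation}\label{eq: dichotomy}
S(\xi)=q\,e(a_0\xi)\ \text{ if all } c_r(\xi)=0, \qquad |S(\xi)|\le(d-1)\sqrt q\ \text{ otherwise}.
\end{equation}
This proves the dichotomy of \cite[Theorem 1.5]{ab}. Next, writing $\hat A(\xi)=\sum_{a\in A}e(\xi a)$, orthogonality of characters gives
\begin{equation}\label{eq: Fourier}
N_P(A,B)=\frac1q\sum_{\xi\in\F_q}S(\xi)\hat A(\xi)\overline{\hat B(\xi)},
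\qquad \sum_{\xi\in\F_q}|\hat A(\xi)|^2=q|A|.
\end{equation}
The term $\xi=0$ contributes $|A||B|$ to $N_P(A,B)$.

\Main*

\begin{proof}
(iii) $\implies$ (ii).
The key identity is
\[
\Tr c_r(\xi)=g_r(1)\Tr\xi.
\]
If all $c_r(\xi)$ vanish, then (iii) and \eqref{eq: core at one} force $a_0=0$ or $\Tr\xi=0$. In both cases $S(\xi)=q\,e(a_0\xi)=q$. Hence \eqref{eq: dichotomy} shows that $\operatorname{Re}S(\xi)\ge-(d-1)\sqrt q$ for \emph{every} $\xi$. Taking real parts in \eqref{eq: Fourier}, we find that every $A\subseteq\F_q$ satisfies
\begin{equation}\label{eq: count}
N_P(A,A)\ge|A|^2-(d-1)\sqrt q\,|A|.
\end{equation}
If $A$ is $P$-free, then each triple counted by $N_P(A,A)$ has $a=b$ and $P(x)=0$. So $N_P(A,A)\le d|A|$, and (ii) follows.

(ii) $\implies$ (i) is immediate.

(i) $\implies$ (iii).
If (iii) fails, then $a_0\ne0$ and $g_r(1)=0$ for all $r$. For every $x\in\F_q$, we then have
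\[
\Tr P(x)=ka_0+\sum_r g_r(1)\Tr(x^r)=ka_0.
\]
So whenever $p\nmid k$, the subgroup $A=\ker\Tr$ contains no value of $P$. It is a $P$-free set of size $q/p$, and (i) fails.
\end{proof}

\begin{remark}
Using \eqref{eq: crude} in place of Theorem \ref{thm: Weil} gives $|A|\le2dp^{3/2}\sqrt q+d$ in (ii). For $p\le d$, this is already $O_d(\sqrt q)$. Thus the low characteristic case needs only Lemma \ref{lem: fibers} and the present section.
\end{remark}

\section{Differences between two sets}\label{sec: asymmetric}

For two sets the sign of $S(\xi)$ no longer helps, and we need $|S(\xi)|$ to be small for all $\xi\ne0$.

\Asymmetric*

\begin{proof}
(i) $\implies$ (iv).
Write $T^s=\sum_r w_rg_r$ with $w_r\in\F_p[T]$. If all $c_r(\xi)$ vanish, then $\Phi^{-s}(\xi)=0$, so $\xi=0$. Now (iv) follows from \eqref{eq: dichotomy}, \eqref{eq: Fourier}, and the Cauchy--Schwarz inequality.

(iv) $\implies$ (iii).
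If $\delta q>(d-1)^2$, then (iv) gives $N_P(A,c-B)>0$ for every $c\in\F_q$. That is, $c\in A+B+P(\F_q)$.

(iii) $\implies$ (ii).
Apply (iii) to $A$ and $-B$ to get $0\in A-B+P(\F_q)$.

(ii) $\implies$ (i).
If $g$ is not a power of $T$, then $\eta$ has at least two terms, so it has a nonzero root in $\overline{\F}_p$. This root lies in $\F_q$ for infinitely many $k$. For these $k$, the subgroup $H=\eta(\F_q)$ is proper, of index at most $\deg\eta\le d$. Since $g$ divides each $g_r$, we have $P(\F_q)\subseteq a_0+H$. Take $A=H$, and let $B$ be a coset of $H$ other than $a_0+H$. Then $|A||B|\ge q^2/d^2$ and $N_P(A,B)=0$.
\end{proof}

We now translate (i) into the language of \cite{ab}. An additive character of $\F_p[t]$ is \emph{rational} if it is trivial on a nonzero ideal, and \emph{irrational} otherwise. Let $\M_N$ be the set of monic polynomials of degree $N$ in $\F_p[t]$. One calls $P$ \emph{good for irrational equidistribution} if $p^{-N}\sum_{f\in\M_N}\chi(P(f))\to0$ as $N\to\infty$ for every irrational $\chi$. We use the following case of the equidistribution theorem of Bergelson and Leibman.

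\begin{theorem}[{\cite[Theorems 0.3 and 3.1]{bl}; see also \cite[Theorem 3.1]{ab_note}}]\label{thm: BL}
Let $\chi_r$ be additive characters of $\F_p[t]$, indexed by finitely many positive integers $r$ prime to $p$. If at least one $\chi_r$ is irrational, then $p^{-N}\sum_{f\in\M_N}\prod_r\chi_r(f^r)\to0$ as $N\to\infty$.
\end{theorem}

\begin{proposition}[cf. {\cite[Theorem 1.15]{ab}}]\label{prop: equidistribution}
A nonconstant $P(x)\in\F_p[x]$ is good for irrational equidistribution if and only if $g=1$. Consequently, $g=T^s$ if and only if $P(x)=Q(x^{p^s})$ for some $Q(x)\in\F_p[x]$ that is good for irrational equidistribution.
\end{proposition}

\begin{proof}
Suppose $g=1=\sum_r g_rw_r$. Let $\chi$ be irrational, and put $\chi_r=\chi\circ g_r(\Phi)$. Then $\chi=\prod_r\chi_r\circ w_r(\Phi)$. Each map $w_r(\Phi)$ sends every ideal into itself, so some $\chi_r$ is irrational. Since $\chi(P(f))=\chi(a_0)\prod_r\chi_r(f^r)$, Theorem \ref{thm: BL} applies.

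If $g\ne1$, then all nonzero elements of $H=\eta(\F_p[t])$ have degree divisible by $p$. Thus $H$ has infinite codimension, and uncountably many characters are trivial on $H$. Only countably many characters are rational, so some irrational $\chi$ is trivial on $H$. For this character, $\chi(P(f))=\chi(a_0)$ for all $f$.

Finally, $P(x)$ has the form $Q(x^{p^s})$ exactly when $T^s\mid g$, and then the greatest common divisor attached to $Q$ is $g/T^s$.
\end{proof}

\section{Effective partition regularity}\label{sec: partition}

As in \cite{ab}, which follows Bergelson \cite{bergelson}, we seek recurrence in all large color classes at once. The closing discussion of \cite{ab} explains why a threshold for ``large'' fixed in advance does not work. We instead lower the threshold each time a class is selected.

\Partition*

\begin{proof}
Let $C_1,\dots,C_\ell$ be the color classes. We construct a set $X\subseteq\F_q$ and a set $I$ of colors such that $X\subseteq P(C_i)+w_i$ for each $i\in I$, for suitable $w_i\in\F_q$.

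Begin with $X=\F_q$ and $I=\emptyset$. Suppose some $i\notin I$ has $|C_i|>|X|/(2\ell)$. Averaging over translates gives $w_i\in\F_q$ with
\[
|X\cap(P(C_i)+w_i)|\ge\frac{|X|\,|P(C_i)|}{q}\ge\frac{|X|^2}{2\ell dq}.
\]
Replace $X$ by this intersection, add $i$ to $I$, and repeat. After $j$ steps, $|X|/q\ge(2\ell d)^{1-2^j}$. The process stops after at most $\ell$ steps, and at that point
\[
|X|\ge\alpha q\ge4d\sqrt q \qquad\text{and}\qquad \sum_{i\notin I}|C_i|\le\frac{|X|}2.
\]

By \eqref{eq: count} applied to $Q$, at least $\frac34|X|^2$ triples $(a,b,z)\in X\times X\times\F_q$ satisfy $b-a=Q(z)$. Since $a$ and $z$ determine $b$, the color of $z$ lies outside $I$ for at most $\frac12|X|^2$ of them. For each remaining triple, we have $z\in C_i$ with $i\in I$, so we can choose $x,y\in C_i$ with $P(x)=b-w_i$ and $P(y)=a-w_i$. Then $(x,y,z)$ is a monochromatic solution of $P(x)-P(y)=Q(z)$. This solution determines $i$, and hence $a$ and $b$. We thus obtain at least $\frac14|X|^2\ge\alpha^2q^2/4$ distinct solutions.
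\end{proof}

\end{document}
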